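# A short proof of the No Gap theorem for tame hereditary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermes and Igusa proved that any two maximal green sequences of a tame hereditary algebra, over any field, can be deformed into each other across polygons. We give a short proof that uses no geometry of the cluster fan. The main step is an exact sequence argument with a projective module of smallest absolute defect.

## 1. Introduction

The No Gap Conjecture of Brüstle, Dupont and Pérotin [BDP] says that the lengths of the maximal green sequences of an acyclic quiver form an interval of integers. In the tame case it follows from a stronger result.

**Theorem** (Hermes–Igusa [HI]). *Let $\Lambda$ be a tame hereditary algebra over any field. Any two maximal green sequences of $\Lambda$ are polygonally equivalent.*

**Previous work.** In finite type, polygonal equivalence follows from an induction of Reading [R], which Garver and McConville [GM] applied to the conjecture. For tame type, Hermes and Igusa single out a set of clusters that meets every maximal green sequence. They show that the induction works above and below each such cluster, and that the set is connected.

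Both of these steps are geometric. The first rests on the analysis of regions of the semi-invariant picture in [BHIT]. For the second, they slice the cluster fan by a hyperplane and prove a transversality statement. They then use generic decompositions and Auslander–Reiten translation to identify the slice with the closure of a star-shaped set.

I know of no other proof of the theorem. Later work determines the maximal lengths [KN] or studies refinements of the conjecture [GW].

**What is new.** We keep the outline of [HI] and the induction of [R, GM], which is reproved in Lemma 1. All of the geometry is removed.

- Connectedness, the main difficulty in [HI], is deduced from one observation (Lemma 4). There is a simple module $S_e$ such that, if $P$ is preprojective, $I$ is preinjective and $\operatorname{Hom}(P,I)=0$, then $S_e$ is not a composition factor of both. This joins each relevant torsion class to a fixed one by four explicit inclusions.
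- The results of [BHIT] are replaced by a classical application of the Auslander–Reiten formula (Lemma 2).

No result of [HI] or [BHIT] is used. Neither is the structure of regular modules, nor the finiteness of the number of maximal green sequences, which comes out as a by-product. The device of mapping out of a projective module of smallest absolute defect is classical; see for example [CB].

## 2. Definitions and standard facts

Let $\Lambda$ be a basic finite-dimensional hereditary algebra over a field $K$. Its simple modules are $S_1,\dots,S_n$, with projective covers $P_i$ and injective hulls $I_i$. Modules are finite-dimensional, and $D=\operatorname{Hom}_K(-,K)$. For a module or class of modules $\mathcal X$, put
$$\mathcal X^\perp=\{M:\operatorname{Hom}(\mathcal X,M)=0\},\qquad {}^\perp\mathcal X=\{M:\operatorname{Hom}(M,\mathcal X)=0\}.$$

A *torsion class* is a class of modules closed under quotients and extensions; ${}^\perp\mathcal X$ is always one. Torsion classes are ordered by inclusion. If $\mathcal T$ is a torsion class, then $\mathcal T={}^\perp(\mathcal T^\perp)$, and every module has a submodule in $\mathcal T$ with quotient in $\mathcal T^\perp$.

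### Green sequences and polygons

A *cluster*, or cluster tilting object, is a sum $C=M\oplus Q[1]$ of $n$ pairwise non-isomorphic indecomposables, where $\operatorname{Ext}^1(M,M)=0$, $Q$ is projective and $\operatorname{Hom}(Q,M)=0$. Each indecomposable summand can be exchanged in exactly one way to give another cluster, called a *mutation* of $C$.

The quotients of finite sums of copies of $M$ form a torsion class $\operatorname{Fac}M$, which determines $C$ [AIR]. We identify $C$ with this torsion class, so that $\Lambda[1]$ is $0$ and $\Lambda$ is $\operatorname{mod}\Lambda$. We use three basic facts of $\tau$-tilting theory, valid over any field and unrelated to tameness.

- **(A1)** If two clusters are mutations of each other, then one covers the other in the poset of torsion classes [DIJ, Section 2.1 and Example 3.5].
- **(A2)** Let $C$ be a cluster and $\mathcal T$ a torsion class. If $C\subsetneq\mathcal T$, then $C$ has a mutation $C'$ with $C\subsetneq C'\subseteq\mathcal T$. The same holds with all inclusions reversed [DIJ, Theorem 3.1].
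- **(A3)** If $U$ is a direct summand of a cluster, there is an interval of torsion classes whose clusters are exactly those having $U$ as a summand [DIRRT, Section 4].

A mutation is *green* if it enlarges the torsion class. A *maximal green sequence* is a finite path of green mutations from $0$ to $\operatorname{mod}\Lambda$. This is the usual translation of the definition by $c$-vectors; see [BDP, DK]. By (A1) and (A2), the torsion classes that cover or are covered by a cluster are exactly its mutations. So the maximal green sequences are exactly the finite chains of covers from $0$ to $\operatorname{mod}\Lambda$.

A *polygon* is a finite cycle of clusters obtained by fixing $n-2$ summands and mutating the other two. Its *sides* are the two green paths from its bottom to its top. Two green paths are *(polygonally) equivalent*, written $p\sim p'$, if one is obtained from the other by repeatedly replacing one side of a polygon by the other side.

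### Tame hereditary algebras

The Auslander–Reiten translations $\tau$ and $\tau^{-1}$ kill the projective and the injective modules, respectively. They give inverse bijections between the non-projective and the non-injective indecomposables. Since $\Lambda$ is hereditary,
$$\operatorname{Hom}(\tau^{-1}Y,X)\cong D\operatorname{Ext}^1(X,Y)\cong\operatorname{Hom}(Y,\tau X)\tag{1}$$
for all modules $X,Y$ [ARS].

A module is *preprojective* if it is a sum of modules $\tau^{-r}P_i$, and *preinjective* if it is a sum of modules $\tau^rI_i$, with $r\ge0$. It is *regular* if it has no indecomposable summand of either kind.

If $\Lambda$ is connected, tame and representation-infinite, its valued diagram is Euclidean, and the following classical facts hold over any field [DR1, DR2].

- **(T1)** There are no nonzero maps from preinjective modules to regular or preprojective modules, or from regular modules to preprojective modules. Hence submodules of preprojectives are preprojective, and quotients of preinjectives are preinjective.
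- **(T2)** There is an integer-valued function $d$ on modules, additive on short exact sequences, with $d(\tau X)=d(X)$ for every non-projective indecomposable $X$. It is positive, zero and negative on the preprojective, regular and preinjective indecomposables, respectively. (It is the negative of the usual *defect*.)
- **(T3)** For each $i$, only finitely many indecomposables do not have $S_i$ as a composition factor. (Deleting a vertex from a Euclidean diagram leaves Dynkin diagrams.)

## 3. Four lemmas

The first lemma holds for every hereditary algebra.

**Lemma 1.** *Let $C$ be a cluster. If only finitely many torsion classes contain $C$, then all green paths from $C$ to $\operatorname{mod}\Lambda$ are equivalent. If $C$ contains only finitely many torsion classes, then all green paths from $0$ to $C$ are equivalent.*

*Proof.* We prove the first statement; the second has the same proof with the order reversed. Use induction on the number of torsion classes containing $C$. The case $C=\operatorname{mod}\Lambda$ is trivial. Otherwise, let two paths $p_1,p_2$ begin with $C\to C_1$ and $C\to C_2$. If $C_1=C_2$, apply the induction hypothesis.

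If $C_1\ne C_2$, let $U$ be the sum of the $n-2$ summands of $C$ exchanged by neither mutation, and let $J$ be the interval given by (A3). Each cluster in $J$ has exactly two mutations in $J$. For $C$ both are green, so $C$ is the least element of $J$ by (A2). Thus $J$ is finite. Each of its elements is reached from $C$ by a chain of covers, and so is a cluster.

The Hasse diagram of $J$ is therefore finite, connected and 2-regular, with one source and one sink. So it is a polygon, with sides $s_1,s_2$ beginning with $C\to C_1$ and $C\to C_2$. By finiteness there is a green path $q$ from its top to $\operatorname{mod}\Lambda$. The induction hypothesis for $C_1$ and $C_2$ gives $p_1\sim s_1q\sim s_2q\sim p_2$. ∎

For the rest of this section, $\Lambda$ is connected, tame and representation-infinite.

**Definition.** A torsion class $\mathcal T$ is *mixed* if $\mathcal T$ contains a nonzero preprojective module and $\mathcal T^\perp$ contains a nonzero preinjective module.

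Mixed classes play the role of the "regular clusters" of [HI].

**Lemma 2.** *A mixed class $\mathcal T$ is comparable with only finitely many torsion classes.*

*Proof.* Choose $\tau^{-r}P_i\in\mathcal T$. If $M\in\mathcal T^\perp$ is indecomposable, then by (1)
$$\operatorname{Hom}(P_i,\tau^rM)\cong\operatorname{Hom}(\tau^{-r}P_i,M)=0.$$
By (T3) there are finitely many possibilities for $\tau^rM$. If $\tau^rM\neq0$, it determines $M$. If $\tau^rM=0$, then $M$ is some $\tau^{-s}P_j$ with $s<r$. So $\mathcal T^\perp$ has finitely many indecomposables. Dually, so does $\mathcal T$.

A torsion class $\mathcal U\subseteq\mathcal T$ is determined by its indecomposables. A torsion class $\mathcal U\supseteq\mathcal T$ is determined by the indecomposables of $\mathcal U^\perp\subseteq\mathcal T^\perp$. ∎

**Lemma 3.** *Every maximal green sequence $0=\mathcal T_0\subset\dots\subset\mathcal T_m=\operatorname{mod}\Lambda$ contains a mixed class.*

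*Proof.* Let $\mathcal T_k$ be the first term containing a nonzero preprojective module, and suppose it is not mixed. Then no preinjective module has a nonzero quotient in $\mathcal T_k^\perp$, so $\mathcal T_k$ contains all preinjectives.

Let $\mathcal N={}^\perp\{\text{preprojectives}\}$. By (T1), this torsion class consists of the modules with no nonzero preprojective summand. Hence $\mathcal T_{k-1}\subseteq\mathcal T_k\cap\mathcal N\subsetneq\mathcal T_k$. Since $\mathcal T_k$ covers $\mathcal T_{k-1}$, the first inclusion is an equality. So $\mathcal T_{k-1}$ also contains all preinjectives.

Write the cluster $\mathcal T_{k-1}$ as $M\oplus Q[1]$. As $\operatorname{Fac}M$ contains all injectives, $Q=0$. Thus $M$ is a tilting module, and there is an exact sequence
$$0\to\Lambda\to M'\to M''\to0$$
in which $M'$ and $M''$ are sums of summands of $M$ [HR].

By the choice of $k$, $M$ has no nonzero preprojective summand. Nor has it an indecomposable preinjective summand $Y$. Indeed, we would have $\tau Y\in\operatorname{Fac}M$ and $\operatorname{Ext}^1(Y,\tau Y)\ne0$, whereas the right exact functor $\operatorname{Ext}^1(M,-)$ vanishes on $\operatorname{Fac}M$. So $M$ is regular, and $d(\Lambda)=d(M')-d(M'')=0$. This contradicts (T2). ∎

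Now fix a vertex $e$ for which $d(P_e)$ is smallest. By (T2),
$$d(X)\ge d(P_e)>0\quad\text{for every nonzero preprojective module }X.\tag{2}$$
Let
$$\mathcal E=P_e^\perp={}^\perp I_e$$
be the class of modules that do not have $S_e$ as a composition factor. It is closed under submodules, quotients and extensions.

**Lemma 4.** *If $P$ is preprojective, $I$ is preinjective and $\operatorname{Hom}(P,I)=0$, then $P\in\mathcal E$ or $I\in\mathcal E$.*

*Proof.* Suppose $P\notin\mathcal E$, and take a nonzero map $f\colon P_e\to P$. Its kernel and image are preprojective. By (2), $d(\ker f)=d(P_e)-d(\operatorname{im}f)\le0$, so $\ker f=0$. We obtain an exact sequence
$$0\to P_e\to P\to N\to0 .$$
The module $N$ has no nonzero preinjective submodule $L$. Otherwise the preimage $X\subseteq P$ of $L$ would satisfy $d(X)=d(P_e)+d(L)<d(P_e)$, contrary to (2).

Hence $\operatorname{Hom}(\tau^{-1}I,N)=0$, and $\operatorname{Ext}^1(N,I)=0$ by (1). So $\operatorname{Hom}(P,I)\to\operatorname{Hom}(P_e,I)$ is surjective, and $I\in\mathcal E$. ∎

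## 4. Proof of the theorem

First let $\Lambda$ be connected and representation-infinite.

Let $\mathcal T$ be mixed. By Lemma 2, the chain $0\subset\mathcal T\subset\operatorname{mod}\Lambda$ refines to a maximal green sequence; in particular $\mathcal T$ is a cluster. By Lemmas 1 and 2, all maximal green sequences through $\mathcal T$ lie in one equivalence class, which we call $c(\mathcal T)$. By Lemma 3, it suffices to show that $c$ is constant.

If $\mathcal T\subseteq\mathcal T'$ are both mixed, then by Lemma 2 some maximal green sequence passes through both, so $c(\mathcal T)=c(\mathcal T')$. This gives two rules for arbitrary mixed classes $\mathcal T$ and $\mathcal T'$.

- **(a)** If $\mathcal T$ and $\mathcal T'$ share a nonzero preprojective module, then $c(\mathcal T)=c(\mathcal T')$, because both contain the mixed class $\mathcal T\cap\mathcal T'$.
- **(b)** If $\mathcal T^\perp$ and $\mathcal T'^\perp$ share a nonzero preinjective module $I$, then $c(\mathcal T)=c(\mathcal T')$, because both $\mathcal T$ and $\mathcal T'$ are contained in the mixed class ${}^\perp I$.

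Let $\mathcal Z$ be the torsion class of modules all of whose composition factors are preprojective. Every simple preprojective module lies in $\mathcal Z$, and every simple preinjective module lies in $\mathcal Z^\perp$. Both kinds exist by (T1), so $\mathcal Z$ is mixed.

Given a mixed class $\mathcal T$, choose a nonzero preprojective $P\in\mathcal T$ and a nonzero preinjective $I\in\mathcal T^\perp$. Lemma 4 leaves two cases.

*Case 1: $P\in\mathcal E$.* The torsion class $\mathcal E$ is mixed, since $P\in\mathcal E$ and $I_e\in\mathcal E^\perp$. It shares $P$ with $\mathcal T$, and it shares a simple submodule of $P$ with $\mathcal Z$. By (a),
$$c(\mathcal T)=c(\mathcal E)=c(\mathcal Z).$$

*Case 2: $I\in\mathcal E$.* The torsion class ${}^\perp\mathcal E$ is mixed, since $P_e\in{}^\perp\mathcal E$ and $I\in\mathcal E\subseteq({}^\perp\mathcal E)^\perp$. The class $({}^\perp\mathcal E)^\perp$ shares $I$ with $\mathcal T^\perp$, and it shares a simple quotient of $I$ with $\mathcal Z^\perp$. By (b),
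$$c(\mathcal T)=c({}^\perp\mathcal E)=c(\mathcal Z).$$

So $c$ is constant, as required.

It remains to treat representation-finite and disconnected algebras, if these are counted as tame. For a representation-finite algebra, apply Lemma 1 with $C=0$. For $\Lambda=\Lambda'\times\Lambda''$, two consecutive mutations in different factors form a side of a square and can be interchanged. So every maximal green sequence is equivalent to one for $\Lambda'$ followed by one for $\Lambda''$, and the theorem for the factors gives it for $\Lambda$. ∎

## 5. Consequences

**Corollary 1** (the tame No Gap Conjecture [HI]). *The lengths of the maximal green sequences of a tame acyclic quiver form an interval of integers.*

*Proof.* For a quiver, a polygon is a finite rank two exchange graph of skew-symmetric type. It is thus a square (type $A_1\times A_1$) or a pentagon (type $A_2$) [FZ]. Each side has at least two edges, since edges are covers. So replacing one side by the other changes the length by at most one. Now apply the theorem. ∎

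**Corollary 2** ([BDP, BHIT]). *A tame hereditary algebra has only finitely many maximal green sequences.*

*Proof.* We may assume that $\Lambda$ is connected and representation-infinite. Section 4 joins each mixed class $\mathcal T$ to $\mathcal Z$ by one of the following zigzags of mixed classes, where $S$ is a simple quotient of $I$:
$$\mathcal T\supseteq\mathcal T\cap\mathcal E\subseteq\mathcal E\supseteq\mathcal E\cap\mathcal Z\subseteq\mathcal Z,
\qquad\quad
\mathcal T\subseteq{}^\perp I\supseteq{}^\perp\mathcal E\subseteq{}^\perp S\supseteq\mathcal Z .$$
By Lemma 2 there are therefore finitely many mixed classes, and finitely many maximal green sequences through each. By Lemma 3 there are no others. ∎

## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014), 415–452.

[ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.

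[BDP] T. Brüstle, G. Dupont, M. Pérotin, *On maximal green sequences*, Int. Math. Res. Not. (2014), 4547–4586.

[BHIT] T. Brüstle, S. Hermes, K. Igusa, G. Todorov, *Semi-invariant pictures and two conjectures on maximal green sequences*, J. Algebra 473 (2017), 80–109.

[CB] W. Crawley-Boevey, *Lectures on representations of quivers*, lecture notes, Oxford, 1992.

[DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks and g-vectors*, Int. Math. Res. Not. (2019), 852–892; arXiv:1503.00285.

[DIRRT] L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, *Lattice theory of torsion classes: beyond τ-tilting theory*, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542–612; arXiv:1711.01785.

[DK] L. Demonet, B. Keller, *A survey on maximal green sequences*, arXiv:1904.09247.

[DR1] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

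[DR2] V. Dlab, C. M. Ringel, *The representations of tame hereditary algebras*, in: Representation Theory of Algebras, Lecture Notes in Pure and Appl. Math. 37, Dekker, 1978, 329–353.

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras II: Finite type classification*, Invent. Math. 154 (2003), 63–121.

[GM] A. Garver, T. McConville, *Lattice properties of oriented exchange graphs and torsion classes*, Algebr. Represent. Theory 22 (2019), 43–78.

[GW] M. Gorsky, N. J. Williams, *A structural view of maximal green sequences*, arXiv:2301.08681.

[HI] S. Hermes, K. Igusa, *The No Gap Conjecture for tame hereditary algebras*, J. Pure Appl. Algebra 223 (2019), 1040–1053; arXiv:1601.04054.

[HR] D. Happel, C. M. Ringel, *Tilted algebras*, Trans. Amer. Math. Soc. 274 (1982), 399–443.

[KN] R. Kase, K. Nakashima, *Lengths of maximal green sequences for tame path algebras*, arXiv:2010.13996.

[R] N. Reading, *Lattice theory of the poset of regions*, in: Lattice Theory: Special Topics and Applications, Vol. 2, Birkhäuser, 2016, 399–487.
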